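\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\CP}{{\mathbb{CP}}{}^{2}}
\newcommand{\CPb}{\overline{\mathbb{CP}}{}^{2}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\PD}{\operatorname{PD}}
\newcommand{\x}{\times}

\begin{document}

\title[Trisections of circle bundles and symplectic $4$--manifolds]
{Trisections of circle bundles and\\ of small symplectic $4$--manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the smallest trisection genus at which symplectic $4$--manifolds cease to look rational. A symplectic $4$--manifold of trisection genus at most three is homeomorphic to a rational surface. If it is minimal and has a simplified trisection of genus at most three, then it is diffeomorphic to $\CP$ or $S^2\x S^2$. In contrast, infinitely many aspherical projective surfaces admit simplified trisections of genus four. These come from a construction of simplified trisections on circle bundles over $3$--manifolds. When the rank of the base equals its Heegaard genus, the construction computes the trisection genus of every circle bundle outside one explicit family.
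\end{abstract}

\maketitle

\section{Introduction}

A \emph{trisection} cuts a closed $4$--manifold into three $1$--handlebodies that meet along a central surface, whose genus is the \emph{genus} of the trisection \cite{GK}. It is \emph{simplified} if it comes from a generic map to the disk whose singular image consists of nested circles and triangles. Baykur and Saeki proved that every closed oriented $4$--manifold has a simplified trisection \cite{BS1}. We write $g(X)$ and $g_s(X)$ for the smallest genus of a trisection and of a simplified trisection of $X$, so that $g(X)\le g_s(X)$.

How small can the genus of an interesting $4$--manifold be? The manifolds of genus at most two are standard \cite{MZ}. Meier conjectured that in genus three one finds only Pao's rational homology spheres and connected sums of copies of $\CP$, $\CPb$, $S^2\x S^2$ and $S^1\x S^3$ \cite{Me}. Aranda and Zupan proved this for weakly reducible trisections \cite{AZ}. Baykur and Saeki asked for the list of $4$--manifolds with simplified trisections of genus three \cite{BS2}, and for the smallest genus in which infinite exotic families occur \cite{BS1}. The irreducible examples of genus four given in \cite{BS2} are bundles over the circle whose fiber is a lens space or $S^1\x S^2$.

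Our main result locates the threshold for symplectic $4$--manifolds.

\begin{thm}\label{main}
Let $X$ be a closed connected symplectic $4$--manifold.
\begin{enumerate}
\item[(a)] If $g(X)\le 3$, then $X$ is homeomorphic to a rational surface.
\item[(b)] If $g_s(X)\le 3$ and $X$ is minimal, then $X$ is diffeomorphic to $\CP$ or $S^2\x S^2$.
\end{enumerate}
Both bounds are sharp: there are infinitely many pairwise homotopy inequivalent aspherical, hence minimal, complex projective surfaces with $g=g_s=4$.
\end{thm}

Part (b) proves Meier's conjecture for simplified trisections of minimal symplectic $4$--manifolds. It also shows that a minimal symplectic manifold homeomorphic to $\CP\#2\CPb$, such as the one of Akhmedov and Park \cite{AP}, has $g_s\ge 6$, while the standard manifold has $g_s=3$; see Corollary~\ref{APcor}. The proof of (b) finds three embedded spheres over the outermost triangle of the singular image. For (a), we apply an argument of Yasui \cite{Ya} to a finite cover.

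The examples of genus four are circle bundles. Let $M$ be a closed oriented $3$--manifold with a Heegaard splitting of genus $h$. The constructions of Baykur--Saeki \cite[\S7.1]{BS1} and Koenig \cite{Ko} give a trisection of $S^1\x M$ of genus $3h+1$. We show that this is often not minimal, and we treat all circle bundles at once.

\begin{thm}\label{bundles}
Let $M$ have a Heegaard splitting of genus $h\ge1$, and let $J$ be a core of one of its handlebodies. Then the total space of the principal circle bundle over $M$ with Euler class $\PD[J]$ admits a simplified $(3h-2,h)$--trisection.
\end{thm}

The base diagram moves we use are those in Baykur and Saeki's treatment of $S^1\x M$. What changes is the map we start from. Theirs has two definite fold circles, and trading one of them for an indefinite fold raises the genus. Ours is a section of the associated line bundle that vanishes along $J$, and it has a regular torus fiber in place of that definite fold.

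Let $d(A)$ denote the minimal number of generators of an abelian group $A$.

\begin{thm}\label{exact}
Let $M$ be a closed connected oriented $3$--manifold whose Heegaard genus $h$ equals the rank of $\pi_1(M)$. Let $X\to M$ be a principal circle bundle with Euler class $e$. If $b_1(M)=h-1$, assume that $e$ is zero or has infinite order. Then
\[
g(X)=g_s(X)=3\rank\pi_1(X)-2,\qquad \rank\pi_1(X)=\max\{h,\,d(H_1(X))\}.
\]
In particular, $g(S^1\x M)$ is $3h-2$ if $d(H_1(M))<h$, and $3h+1$ otherwise.
\end{thm}

It follows that four is the smallest trisection genus of a closed oriented aspherical $4$--manifold. Moreover, every $3$--manifold of Heegaard genus two is the orbit space of a free circle action on a $4$--manifold of trisection genus four.

Theorem~\ref{main} falls short of a classification in genus three. It says nothing about non-symplectic manifolds, and (b) does not cover blow-ups; see Remark~\ref{open}. Our examples of genus four have different fundamental groups, so the question of the smallest genus of an infinite exotic family also remains open.

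\section{Preliminaries}

Manifolds are smooth, connected and oriented, and $3$-- and $4$--manifolds are closed unless a boundary is evident. Homology has integer coefficients unless others are indicated.

\subsection{Trisections}

A \emph{$(g;k_1,k_2,k_3)$--trisection} is a decomposition $X=X_1\cup X_2\cup X_3$ with $X_i\cong\natural^{k_i}(S^1\x B^3)$, such that the pairwise intersections are $3$--dimensional handlebodies bounded by the genus--$g$ surface $X_1\cap X_2\cap X_3$. If all $k_i$ equal $k$, it is a \emph{$(g,k)$--trisection}. We allow distinct $k_i$ in the definition of $g(X)$. We will use the following facts.

\begin{enumerate}
\item[(T1)] For any ordering of the sectors, $X$ has a handle decomposition with one $0$--handle, $k_1$ $1$--handles, $g-k_2$ $2$--handles, $k_3$ $3$--handles and one $4$--handle \cite{GK,MSZ}.
\item[(T2)] If some $k_i\ge g-1$, then $X$ is a (possibly empty) connected sum of copies of $S^1\x S^3$ and at most one copy of $\CP$ or $\CPb$ \cite{MSZ}.
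\item[(T3)] If $g\le2$, then $X$ is $S^2\x S^2$ or a connected sum of at most two manifolds from $\{\CP,\CPb,S^1\x S^3\}$ \cite{MZ,MSZ}.
\end{enumerate}

By (T1), $\chi(X)=2+g-k_1-k_2-k_3$ and $k_i\ge\rank\pi_1(X)$. This gives the inequality of Chu and Tillmann \cite{CT}:
\begin{equation}\label{CTbound}
g(X)\ge\chi(X)-2+3\rank\pi_1(X).
\end{equation}

\subsection{Simplified trisections and base diagram moves}\label{moves}

We consider maps from $X$ to the plane with folds, indefinite cusps and Lefschetz singularities. The image of an indefinite fold is co-oriented in the direction in which the fiber changes by a $2$--handle attachment. An embedded closed component of this image is thus either \emph{inward-directed} or \emph{outward-directed}. We call it a \emph{circle} if it has no cusps, and a \emph{triangle} if it is outward-directed and has exactly three cusps. A \emph{node} is a Lefschetz critical value.

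A \emph{simplified $(g,k)$--trisection} is a map $X\to D^2$ that is injective on its singular set and whose singular image, read from the center outwards, consists of $g-k$ nested triangles, then $k$ nested outward-directed circles, and finally a definite fold along $\partial D^2$. After an isotopy of the disk, three rays from the center cut it into sectors, each containing one cusp of every triangle. The preimages of the rays are handlebodies of genus $g$. The preimages of the sectors are copies of $\natural^k(S^1\x B^3)$, and they form a $(g,k)$--trisection \cite{GK,BS1}.

Each of the following changes of the singular image can always be realized by a homotopy of the map. See \cite[\S3]{BS1} for the moves and their origins.

\begin{enumerate}
\item[(M1)] \emph{Flip and slip.} An inward-directed circle that encloses no other singular value is replaced by an embedded outward-directed curve with four cusps.
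\item[(M2)] \emph{Unsink.} A cusp of an outward-directed curve is replaced by a node inside the curve.
\item[(M3)] \emph{Push.} A node is moved across a fold arc whose co-orientation points towards it.
\item[(M4)] \emph{Wrinkle.} A node is replaced by a small triangle.
\item[(M5)] \emph{Passing.} If a triangle lies inside an inward-directed circle, with no singular value between them, then the triangle is enlarged until it encloses the circle.
\end{enumerate}

Move (M5) consists of three $C$--moves followed by three $\mathrm{R2}_2$ moves; see \cite[\S7.1]{BS1}.

\subsection{Spheres and Seiberg--Witten invariants}

A symplectic $4$--manifold $X$ has $b^+(X)\ge1$. Since it is almost complex, $1-b_1(X)+b^+(X)$ is even. We also need the following results.

\begin{enumerate}
\item[(S1)] If $Y$ is symplectic with $b^+(Y)>1$, and $b_1(N)=b^+(N)=0$, then $Y\#N$ has a non-zero Seiberg--Witten invariant \cite{Ta,KMT}.
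\item[(S2)] If a $4$--manifold with $b^+>1$ contains a smoothly embedded sphere of square zero whose homology class has infinite order, then its Seiberg--Witten invariants vanish \cite{FS}.
\item[(S3)] Let $S$ be a smoothly embedded sphere in a symplectic $4$--manifold $X$, with $[S]$ of infinite order. If $S\cdot S\ge0$, then $X$ is rational or ruled (possibly blown up). If $S\cdot S=-1$, then $X$ is not minimal \cite{Li}.
\end{enumerate}

\section{Constructions of simplified trisections of circle bundles}

A \emph{core} of a handlebody $H$ of genus $h\ge1$ is the circle $S^1\x\{0\}$ in the first summand, for some identification $H\cong\natural^h(S^1\x D^2)$. We regard $S^1$ and $D^2$ as subsets of $\C$.

\subsection{A fold map with a single definite fold}

\begin{prop}\label{foldmap}
Let $M$ and $J$ be as in Theorem~\ref{bundles}, and let $X\to M$ be the principal circle bundle with Euler class $\PD[J]$. There is a map from $X$ onto a disk that has only fold singularities and is injective on its singular set. Its singular image consists, from the center outwards, of $h-1$ inward-directed circles, $h$ outward-directed circles and one definite fold, all concentric.
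\end{prop}

\begin{proof}
Let $\nu J=D^2\x S^1$ be a tubular neighborhood of $J$, and let $E$ be the closure of its complement. We give $\partial E$ the coordinates $(u,v)\in S^1\x S^1$, so that the $u$--circles are meridians of $J$.

Since $J$ is a core, $E$ is obtained from a collar of $\partial E$ by attaching $h-1$ $1$--handles, then $h$ $2$--handles, and then one $3$--handle. Choose a Morse function $\rho\colon E\to[1,2]$ that induces this decomposition. We require that $\rho^{-1}(1)=\partial E$, that the maximum value is $2$, and that the critical values are distinct and ordered by index.

Define
\[
X'=(T^2\x D^2)\cup(S^1\x E),
\]
where $(u,v,w)\in T^2\x\partial D^2$ is identified with $(w,(uw,v))\in S^1\x\partial E$. The radial coordinate $|w|$ and the function $\rho$ serve as collar coordinates for the gluing. We obtain a smooth map $f\colon X'\to\C$ by setting
\[
f(u,v,w)=w\quad\text{on }T^2\x D^2,\qquad f(z,y)=\rho(y)\,z\quad\text{on }S^1\x E.
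\]
The map $f$ is a submersion over the unit disk. Each critical point $y$ of $\rho$ gives a fold circle $S^1\x\{y\}$, which is mapped diffeomorphically onto the circle of radius $\rho(y)$. This circle is inward-directed if $y$ has index $1$, outward-directed if $y$ has index $2$, and definite if $y$ has index $3$. So $f$ has the required singular image.

It remains to identify $X'$. Let $s\in S^1$ act by
\[
s\cdot(u,v,w)=(s^{-1}u,v,sw),\qquad s\cdot(z,y)=(sz,y).
\]
The two formulas agree under the gluing, and they define a free action. The orbit maps are $(u,v,w)\mapsto(uw,v)\in\nu J$ and $(z,y)\mapsto y\in E$. Thus $X'$ is a principal circle bundle over $M$.

Moreover, $f(s\cdot x)=s\,f(x)$. Hence $f$ is a section of the associated complex line bundle or of its dual, depending on conventions. This section vanishes exactly over $J$, and it does so transversely, because $0$ is a regular value of $f$. The Euler class of $X'$ is therefore $\pm\PD[J]$. Inverting the action changes the sign of the Euler class, so $X'\cong X$.
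\end{proof}

\subsection{From the fold map to a simplified trisection}

\begin{proof}[Proof of Theorem~\ref{bundles}]
We claim that for each $j=0,1,\dots,h-1$, there is a map on $X$ whose singular image consists, from the center outwards, of
\begin{itemize}
\item $h-1-j$ nested inward-directed circles,
\item $j$ nodes,
\item $j$ nested triangles,
\item $h$ nested outward-directed circles and the definite fold.
\end{itemize}
For $j=0$ this is Proposition~\ref{foldmap}. Suppose we have such a map for some $j<h-1$.

Apply (M1) to the innermost circle, and apply (M2) to one of the four resulting cusps. This gives a new triangle with a new node inside it. Using (M5), pass the triangle across all the remaining inward-directed circles. The new node is now enclosed by these circles, whose co-orientations point towards it, so (M3) moves it outside all of them. The $j$ old nodes lie outside the new triangle, whose co-orientation points towards them, so (M3) moves them inside it. We have reached the picture for $j+1$, which proves the claim.

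For $j=h-1$ no inward-directed circle is left, and the central region contains $h-1$ nodes. Wrinkle one of them, and push the others into the resulting triangle. Repeat until there are no nodes. The final map has $2(h-1)$ nested triangles, surrounded by $h$ outward-directed circles and the definite fold. It is a simplified $(3h-2,h)$--trisection.
\end{proof}

\section{The trisection genus of circle bundles}

\subsection{Euler classes represented by cores}

\begin{prop}\label{cores}
Let $M$ have a Heegaard splitting of genus $h\ge0$, and let $X\to M$ be a principal circle bundle with Euler class $e$.
\begin{enumerate}
\item[(i)] $X$ admits a simplified $(3h+1,h+1)$--trisection.
\item[(ii)] Suppose that $d(H_1(X))\le h$. If $b_1(M)=h-1$, suppose also that $e$ is zero or has infinite order. Then $X$ admits a simplified $(3h-2,h)$--trisection.
\end{enumerate}
\end{prop}

\begin{proof}
Let $H$ be one of the two handlebodies, and let $\Lambda$ be the kernel of the surjection $\Z^h=H_1(H)\to H_1(M)$. The rank of $\Lambda$ is $h-b_1(M)$. The preimage of $\PD(e)$ is a coset $v_0+\Lambda$.

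Sliding, permuting and reversing the $1$--handles of $H$ realizes all of $\mathrm{GL}(h,\Z)$. So every primitive vector in $\Z^h$ is represented by a core. By Theorem~\ref{bundles}, our task is to find a primitive vector in $v_0+\Lambda$.

For (i), stabilize the splitting once. The new basis vector of $\Z^{h+1}$ is trivial in $H_1(M)$, so $(v_0,1)$ is a primitive vector representing $\PD(e)$.

For (ii), note that $h\ge1$, since otherwise $X=S^1\x S^3$ and $d(H_1(X))=1$. We first show:
\begin{equation}\label{local}
\text{for every prime $p$, some vector in $v_0+\Lambda$ is non-zero modulo $p$.}
\end{equation}
If this fails for $p$, then $\Lambda\subset p\Z^h$ and $v_0\in p\Z^h$. Hence $H^1(M;\Z/p)$ has dimension $h$, and $e$ vanishes modulo $p$. By the Gysin sequence, $H^1(X;\Z/p)$ has dimension $h+1$. This contradicts $d(H_1(X))\le h$.

If $\Lambda=0$, then \eqref{local} says that $v_0$ is primitive. If $\Lambda$ has rank one and $e=0$, it says that a generator of $\Lambda$ is primitive. In the remaining cases, either $\Lambda$ has rank at least two, or $\Lambda$ has rank one and $e$ has infinite order.

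In these cases, fix $0\ne\lambda\in\Lambda$, and let $q$ be the product of the primes modulo which $\lambda$ vanishes. By \eqref{local} and the Chinese remainder theorem, there is $v\in v_0+\Lambda$ that is non-zero modulo each of these primes. We may assume that $v$ and $\lambda$ are linearly independent. When $\Lambda$ has rank one this is automatic, since $e$ has infinite order. When the rank is larger, we add a suitable element of $q\Lambda$ to $v$.

Now $v$ and $\lambda$ are linearly dependent modulo only finitely many primes. Modulo such a prime they are not both zero, so $v+j\lambda$ vanishes for at most one residue class of $j$. Choose an integer $j$ that avoids these finitely many residue classes, again by the Chinese remainder theorem. Then $v+j\lambda$ is primitive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exact}]
Put $r=\max\{h,d(H_1(X))\}$. The group $\pi_1(X)$ surjects onto $\pi_1(M)$ with cyclic kernel, so
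\[
h\le r\le\rank\pi_1(X)\le h+1.
\]
Proposition~\ref{cores} gives $g_s(X)\le 3r-2$; we use (ii) if $r=h$ and (i) if $r=h+1$. Since $\chi(X)=0$, the inequality \eqref{CTbound} yields
\[
3r-2\le3\rank\pi_1(X)-2\le g(X)\le g_s(X)\le3r-2.
\]
So all these numbers agree. The last assertion follows from $d(H_1(S^1\x M))=d(H_1(M))+1$.
\end{proof}

\subsection{Examples of genus four}

\begin{cor}\label{knots}
Let $K\subset S^3$ be a non-trivial knot of tunnel number one, and let $M_K$ be its $0$--surgery. Then $X_K=S^1\x M_K$ is aspherical, and $g(X_K)=g_s(X_K)=4$. No aspherical $4$--manifold has smaller trisection genus.
\end{cor}

\begin{proof}
The manifold $M_K$ has a Heegaard splitting of genus two. It is irreducible \cite{Ga} with infinite fundamental group, so it is aspherical. In particular, $\pi_1(M_K)$ is not cyclic, and its rank is two. Since $H_1(M_K)=\Z$, Theorem~\ref{exact} gives genus four.

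By (T1) and (T2), a $4$--manifold of trisection genus at most three has cyclic or free fundamental group. No such group is the fundamental group of a closed aspherical $4$--manifold.
\end{proof}

\begin{example}[Projective surfaces]\label{projective}
Let $K$ be the torus knot $T_{2,2n+1}$, with $n\ge1$. Then $M_K$ is the mapping torus of a diffeomorphism of order $4n+2$ of a closed surface $C_n$ of genus $n$. Choose an invariant complex structure on $C_n$. We have
\[
X_K=(C_n\x T^2)/\Z_{4n+2},
\]
where the group acts freely on the elliptic curve $T^2$ by translations. So $X_K$ is a smooth projective surface. Its Kodaira dimension is $0$ for $n=1$ and $1$ for $n\ge2$. The commutator subgroup of $\pi_1(X_K)$ is $\pi_1(C_n)$, so these surfaces are pairwise homotopy inequivalent. With Corollary~\ref{knots}, this proves the last assertion of Theorem~\ref{main}.
\end{example}

\begin{example}[Cohomology $T^2\x S^2$'s]
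Every $X_K$ in Corollary~\ref{knots} has the integral cohomology ring of $T^2\x S^2$, which also admits a $(4,2)$--trisection. If $K$ is fibered, then $X_K$ is symplectic by Thurston's construction \cite{Th}. The Seiberg--Witten invariants of $X_K$ are given by the Alexander polynomial of $K$ \cite{MT}, and every Alexander polynomial of a knot is realized with tunnel number at most one \cite{Fu}. Thus all of these polynomials are seen by gauge theory in genus four.
\end{example}

\begin{example}[Homology spheres]
If $M$ is an integral homology sphere of Heegaard genus two, then $g(S^1\x M)=4$; the constructions of \cite{BS1,Ko} give genus seven. This applies to the Poincar\'e sphere, and to the hyperbolic manifolds obtained by $1/n$--surgery on the figure-eight knot for $|n|\ge2$.

More generally, let $M$ be any $3$--manifold of Heegaard genus two. Its fundamental group is not cyclic, by geometrization. So by Theorem~\ref{bundles} and \eqref{CTbound}, the circle bundle dual to any core has trisection genus four.
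\end{example}

\section{Symplectic $4$--manifolds of trisection genus at most three}

\subsection{The homeomorphism type}

A \emph{knot trace} is a $4$--ball with one $2$--handle attached. The argument for the next lemma is due to Yasui \cite{Ya}. We include it because we need it for manifolds with $b_1>0$.

\begin{lem}\label{trace}
A positive definite symplectic $4$--manifold $Y$ with $b_2(Y)>1$ contains no knot trace whose second homology generator is non-zero in $H_2(Y;\Q)$.
\end{lem}

\begin{proof}
Suppose that $T\subset Y$ is such a trace, and let $\alpha\in H_2(Y;\Q)$ be the class of its generator. Choose loops that represent a basis of $H_1(Y;\Q)$. Since $T$ has a $2$--dimensional spine, we may take them disjoint from $T$. Let $N$ be the result of surgery on these loops in $\overline Y$. Each surgery raises $\chi$ by two, lowers $b_1$ by one, and preserves the signature. Hence $b_1(N)=0$ and $N$ is negative definite. By (S1), $Y\#N$ has a non-zero Seiberg--Witten invariant.

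Now form $Y\#N$ by deleting the $0$--handles of $T\subset Y$ and $\overline T\subset N$, and gluing the boundaries by the identity. The two copies of the core of the $2$--handle glue to an embedded sphere. Its normal bundle is the double of the normal bundle of a disk, so its square is zero. The component of its class in $H_2(Y;\Q)$ is $\alpha\neq0$. This contradicts (S2).
\end{proof}

\begin{prop}\label{threeone}
No symplectic $4$--manifold admits a $(3,1)$--trisection.
\end{prop}

\begin{proof}
Suppose that $X$ is symplectic and has one. Then $\chi(X)=2$ and $\pi_1(X)$ is cyclic, so $b_2(X)=2b_1(X)\le2$. Since $b^+(X)\ge1$, we get $\pi_1(X)=\Z$ and $b_2(X)=2$. Since $1-b_1(X)+b^+(X)$ is even, $b^+(X)=2$.

The $n$--fold cyclic cover $Y_n$ of $X$ is symplectic, with $b_1=1$ and $\chi=\sigma=2n$. So $Y_n$ is positive definite, with $b_2(Y_n)=2n$.

By (T1), $X$ is built from $S^1\x B^3$ with two $2$--handles, a $3$--handle and a $4$--handle. As $\pi_1(X)=\Z$, both attaching circles are null-homotopic in $S^1\x B^3$. Therefore the two $2$--handles define classes that generate $H_2(X)$. Choose one whose class $\alpha$ is rationally non-zero.

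Lift this handle to the universal cover of $X$. Its attaching region is a compact subset of $\R\x S^2=\partial(\R\x B^3)$. After a deck translation, it lies in $(0,n-1)\x S^2$ for some $n$. The ball $[0,n-1]\x B^3$ together with the lifted handle is a knot trace, and it embeds in $Y_n$. Its generator projects to $\alpha$, so it is non-zero in $H_2(Y_n;\Q)$. This contradicts Lemma~\ref{trace}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(a)]
Take a $(g;k_1,k_2,k_3)$--trisection of $X$ with $g\le3$.

Suppose first that some $k_i\ge g-1$. By (T2) and $b^+(X)\ge1$, the manifold $X$ is the connected sum of $\CP$ with copies of $S^1\x S^3$. It contains a sphere of square $+1$, so it is rational or ruled by (S3). Its fundamental group is then both free and the group of a closed oriented surface, hence trivial. So $X\cong\CP$.

Otherwise, all $k_i\le g-2\le1$. By Proposition~\ref{threeone}, some $k_i$ is zero. By (T1), $X$ has a handle decomposition without $1$--handles, and $b_2(X)=g-k_1-k_2-k_3\le3$. Thus $X$ is simply connected, and $b^+(X)$ is $1$ or $3$. The group $H_2(X)$ is generated by the classes of knot traces, so Lemma~\ref{trace} excludes $b^+(X)=3$.

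Hence $X$ has the intersection form of $S^2\x S^2$ or of $\CP\#m\CPb$ with $m\le2$. By Freedman's theorem \cite{Fr}, it is homeomorphic to that manifold.
\end{proof}

\subsection{Three spheres over the outermost triangle}

The next lemma is the only place in this section where we use that a trisection is simplified.

\begin{lem}\label{spheres}
If $X$ admits a simplified $(g,0)$--trisection with $g\ge1$, then $X$ contains three smoothly embedded spheres, any two of which meet transversely in exactly one point.
\end{lem}

\begin{proof}
Every component of the indefinite singular image is a triangle. Let $A\subset D^2$ be a collar of $\partial D^2$ that contains the outermost triangle and misses all the others. The regular fibers over the inner boundary of $A$ are tori.

The three rays cut $A$ into three pieces $A_1,A_2,A_3$, each containing one cusp. The preimages of the three cutting arcs are solid tori $V_1,V_2,V_3$. We index them modulo $3$ so that the preimage $B_i$ of $A_i$ has boundary
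\[
\partial B_i=V_i\cup(T^2\x I)\cup V_{i+1}.
\]
Up to a collar of $T^2\x I$, the manifold $B_i$ is the preimage of a sector in the base diagram of a $(1,0)$--trisection. So $B_i$ is a $4$--ball. (Explicitly, it is $V_i\x I$ with one $2$--handle for the cusp, attached along a curve that meets a meridian disk of $V_i$ once.) The displayed decomposition is a genus one Heegaard splitting of $\partial B_i\cong S^3$.

Let $c_i$ be the core of $V_i$. Then $c_i\cup c_{i+1}$ is a Hopf link in $\partial B_i$. Its components bound embedded disks $D_i^+$ and $D_{i+1}^-$ in $B_i$ that meet transversely in one point. We take these disks to be products near the boundary, so that $S_i=D_i^-\cup D_i^+$ is a smooth sphere in $B_{i-1}\cup B_i$. The spheres $S_i$ and $S_{i+1}$ meet only in $B_i$, and there they meet once.
\end{proof}

\begin{lem}\label{lattice}
Let $L$ be a unimodular lattice with $b^+=1$ and $b^-=2$. Suppose that $s_1,s_2,s_3\in L$ satisfy $s_i\cdot s_j=\pm1$ for all $i\ne j$. Then $s_i^2\ge-1$ for some $i$.
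\end{lem}

\begin{proof}
Suppose that $s_i^2\le-2$ for all $i$. For real numbers $x_1,x_2,x_3$ we have
\[
\Big(\sum_i x_is_i\Big)^2=\sum_i(s_i^2+2)\,x_i^2-\sum_{i<j}\big(x_i-(s_i\cdot s_j)\,x_j\big)^2 .
\]
If some $s_i^2<-2$, this form in three variables is negative definite, which contradicts $b^-=2$. So $s_i^2=-2$ for all $i$. Changing the sign of $s_2$ if necessary, we may assume that $s_1\cdot s_2=1$.

The sublattice $L_0$ spanned by $s_1$ and $s_2$ is negative definite of determinant $3$. It is primitive, because $3$ is square-free. Since $L$ is unimodular with $b^+=1$, the orthogonal complement of $L_0$ is generated by a primitive vector $v$ with $v^2=3$.

Choose $y\in L$ with $y\cdot v=1$, and put $a=y\cdot s_1$ and $b=y\cdot s_2$. Decomposing $y$ orthogonally in $\Q v\oplus(L_0\otimes\Q)$ gives
\[
y^2=\tfrac13-\tfrac23\,(a^2+ab+b^2).
\]
Since $y^2$ is an integer, $a^2+ab+b^2\equiv2\pmod3$. But $a^2+ab+b^2\equiv(a-b)^2\pmod 3$, and $2$ is not a square modulo $3$.
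\end{proof}

The two lemmas give a statement in which no symplectic structure is needed.

\begin{prop}\label{sphere}
If $X$ is homeomorphic to $\CP\#2\CPb$ and admits a simplified trisection of genus three, then $X$ contains a smoothly embedded sphere of square at least $-1$ whose homology class has infinite order.
\end{prop}

\begin{proof}
Since $\chi(X)=5$, the trisection has type $(3,0)$. Apply Lemma~\ref{lattice} to the classes of the three spheres of Lemma~\ref{spheres}. Each class has infinite order, because it pairs non-trivially with the other two.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(b)]
By part (a), $X$ is simply connected with $b^+(X)=1$. If $g_s(X)\le2$, then by (T3), $X$ is $\CP$, $S^2\x S^2$ or $\CP\#\CPb$. The last of these is not minimal, by (S3).

Suppose that $X$ has a simplified $(3,k)$--trisection. Then $5-3k=\chi(X)\ge3$, so $k=0$ and $X$ is homeomorphic to $\CP\#2\CPb$. Let $S$ be the sphere given by Proposition~\ref{sphere}. If $S\cdot S=-1$, then $X$ is not minimal, by (S3). If $S\cdot S\ge0$, then (S3) shows that $X$ is rational. It is then diffeomorphic to $\CP\#2\CPb$, and again it is not minimal. So this case does not occur.
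\end{proof}

\begin{cor}\label{APcor}
If $X$ is a minimal symplectic $4$--manifold homeomorphic to $\CP\#2\CPb$, then $g_s(X)\ge6$, whereas $g_s(\CP\#2\CPb)=3$.
\end{cor}

\begin{proof}
A $(g,k)$--trisection of a manifold with $\chi=5$ has $g=3+3k$. For $X$, Theorem~\ref{main}(b) excludes $k=0$. The standard manifold has a simplified trisection of genus three by \cite{BS2}.
\end{proof}

\begin{rk}\label{open}
Two gaps separate Theorem~\ref{main} from Meier's conjecture for all symplectic $4$--manifolds. First, Lemma~\ref{spheres} needs a circle of torus fibers parallel to the definite fold, and a general trisection need not provide one. Second, if the sphere in Proposition~\ref{sphere} has square $-1$, we learn only that $X$ is a blow-up. Our argument therefore does not exclude a simplified $(3,0)$--trisection on the blow-up of an exotic symplectic $S^2\x S^2$ or $\CP\#\CPb$, and such manifolds have recently been announced \cite{Ex}. Excluding them seems to require an understanding of the two inner triangles, for which Hayano's description by mapping classes \cite{Ha} is a natural starting point.
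\end{rk}

\end{document}
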